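\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\D}{\mathsf{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dout}{d_{\mathrm{out}}}
\newcommand{\drc}{d_{\mathrm{rc}}}
\newcommand{\ba}{\mathbf{a}}
\title{The Streaming-DMT of Fading Channels with Short Coherence Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A stream of messages, one per coherence block, is sent over a Rayleigh block-fading channel with $m$ transmit and $n$ receive antennas, and each message is due after $T$ blocks. Khisti and Draper showed that for long blocks the diversity-multiplexing tradeoff (DMT) is $T$ times the outage exponent. We treat every block length $M$. For $M<m$ we prove a converse that lies strictly below the outage bound at low rates. We also show that one tree code, with $M$ fixed, attains $T$ times the random coding exponent for all delays at once. We obtain the exact DMT at all rates and delays when $n=1$, when $M=1$, and when $M\le m-n+1$. When $m+n+M$ is odd we obtain it for all delays above an explicit rate. For $T=1$, the quasi-static channel, we determine the DMT completely unless $|m-n|<M<m$ and $m+n+M$ is even. In that case we determine it within one unit of diversity.
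\end{abstract}

\section{Introduction}

Real-time traffic must be encoded as it arrives and decoded by a deadline. Over a rapidly varying wireless link, each fading realization may last only a few symbols, possibly fewer than the number of transmit antennas. The standard high-SNR measure of reliability over such links is the diversity-multiplexing tradeoff (DMT) of Zheng and Tse~\cite{ZT}. For a quasi-static channel with $m$ transmit antennas, $n$ receive antennas and block length $M\ge m+n-1$, they showed that the DMT equals the outage exponent. For shorter blocks they gave random coding and expurgated bounds. Elia \emph{et al.}~\cite{Elia} closed the gap for $M\ge m$ using division algebras; see also~\cite{TV}. For $M<m$ the DMT has, to our knowledge, remained open at low rates, apart from special cases with $M=1$.

Khisti and Draper~\cite{KD} introduced the streaming version of the problem, in which a message arrives in every block and is due $T$ blocks later. Related deadline models appear in~\cite{Cocco}. The main theorem of~\cite{KD} is that the streaming-DMT equals $T$ times the outage exponent, and it is stated for $M\ge m+n-1$. Two schemes are given there. The interleaving scheme cuts each block into $T$ pieces, so that its component codes have length $M/T$. The tree code does not need to know $T$, but needs $M$ to grow with the logarithm of the SNR.

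This paper drops the assumption of long blocks. Its main contribution is a converse for $M<m$, valid for every delay and every code, linear or not. It shows that the formula of~\cite{KD} fails whenever $M<m$, and in a wide range of cases it gives the exact replacement. We also show that delay-universal codes need no growth in $M$.

The converse uses several known ideas. The accumulation of a small excess rate over many blocks comes from the outage amplification argument of~\cite{KD}. The pigeonhole step that produces nearly singular codeword differences is an analogue of the rank-metric Singleton bound~\cite{Delsarte}. The use of lists to join a distance bound to a sphere-packing bound is in the spirit of~\cite{SGB}. We also use the information spectrum~\cite{Han} and the Loomis--Whitney inequality~\cite{LW,Finner}. The coding theorems adapt standard tools: Gallager's bounds~\cite{Gallager}, their application to tree codes~\cite{SM}, the time-invariant ensembles of~\cite{SH}, and the lattices of~\cite{Elia}.

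Section~\ref{sec:model} gives the model and Section~\ref{sec:result} the main result. The converse is in Section~\ref{sec:conv} and the codes are in Section~\ref{sec:code}. Section~\ref{sec:concl} states what remains open.

We write $\|\cdot\|$ for the Frobenius norm and $y^+=\max\{y,0\}$. The relation $f\doteq\rho^{\alpha}$ means $\log f/\log\rho\to\alpha$. A standard Gaussian matrix has i.i.d.\ $\mathcal{CN}(0,1)$ entries. Constants, including those in $O(\cdot)$, never depend on $\rho$.

\section{Model}\label{sec:model}

In block $t=0,1,\ldots$ the receiver observes
\[
Y_t=\sqrt\rho\,H_tX_t+W_t .
\]
Here $X_t\in\C^{m\times M}$, and $H_t\in\C^{n\times m}$ and $W_t\in\C^{n\times M}$ are independent standard Gaussian matrices, independent across blocks. Only the receiver knows $H_t$. The power constraint is $\E\|X_t\|^2\le M$ for each $t$.

\begin{defn}[Streaming code~\cite{KD}]
The messages $w_0,w_1,\ldots$ are independent and uniform on a set of size $\doteq\rho^{Mr}$. The input $X_t$ is a function of $w_0,\ldots,w_t$. With delay $T$, the estimate $\hat w_t$ is a function of the outputs and channel matrices of blocks $0,\ldots,t+T-1$.
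\end{defn}

Let $P_e=\sup_t\Pr[\hat w_t\ne w_t]$. The streaming-DMT $d_T(r)$ is the supremum of $\liminf_{\rho\to\infty}(-\log P_e/\log\rho)$ over families of such codes. Throughout, $M$ is fixed, $q=\min\{m,n\}$ and $0<r<q$.

\section{Main Result}\label{sec:result}

Let $\phi_{a,b}$ be the piecewise linear function through the points $(i,(a-i)(b-i))$, $0\le i\le\min\{a,b\}$. The outage exponent is $\dout=\phi_{m,n}$. We first recall two results.

\begin{thm}[Zheng and Tse~\cite{ZT}]\label{thm:ZT}
Let $H$ be an $a\times b$ standard Gaussian matrix with singular values $\sigma_1\ge\sigma_2\ge\cdots$. For $0<x\le\min\{a,b\}$ and $0\le\alpha_1\le\alpha_2\le\cdots$,
\begin{align}
\Pr[\det(I+\rho H^\dagger H)\le\rho^x]&\doteq\rho^{-\phi_{a,b}(x)},\label{eq:ZT1}\\
\Pr[\sigma_i^2\le\rho^{-\alpha_i}\text{ for all }i\le\min\{a,b\}]&\doteq\rho^{-\sum_i(a+b-2i+1)\alpha_i}.\label{eq:ZT2}
\end{align}
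\end{thm}

\begin{thm}[Khisti and Draper~\cite{KD}]\label{thm:KD}
For every $M$, $d_T(r)\le T\dout(r)$. Equality holds for sufficiently long blocks.
\end{thm}

Define
\[
g(x)=\dout(x)+Mx\quad(0\le x\le q),\qquad \xi(r)=r+(m-M)^+\Big(1-\frac rm\Big).
\]
The function $g$ is convex, with slope $M-(m+n-2i-1)$ on $[i,i+1]$. Its smallest minimizer is
\[
x^\circ=\min\big\{q,\lceil (m+n-M-1)/2\rceil^+\big\}.
\]
Call $(m,n,M)$ \emph{exceptional} if $|m-n|<M<m$ and $m+n+M$ is even. Put $\bar x=x^\circ-1$ in that case and $\bar x=x^\circ$ otherwise. Let
\begin{align*}
\drc(r)&=g(\max\{r,x^\circ\})-Mr,\\
d^*(r)&=g(\max\{r,\min\{x^\circ,\xi(r)\}\})-Mr,\\
d^+(r)&=g(\max\{r,\min\{\bar x,\xi(r)\}\})-Mr.
\end{align*}
The first is the random coding exponent of~\cite{ZT}. It equals $d^*(r)$ when $\xi(r)\ge x^\circ$. We have $d^+=d^*$ unless the triple is exceptional. For exceptional triples $g$ has slope $-1$ on $[x^\circ-1,x^\circ]$. Hence $d^*\le d^+\le d^*+1$, and $d^+(r)=d^*(r)$ if $\xi(r)\le x^\circ-1$ or $r\ge x^\circ$.

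\begin{thm}\label{thm:main}
For all $m,n,M,T\ge1$ and $0<r<q$:
\begin{itemize}
\item[(a)] $d_T(r)\le T\,d^+(r)$.
\item[(b)] $d_T(r)\ge T\,\drc(r)$, and one encoder attains this for all $T$ simultaneously.
\item[(c)] $d_T(r)\ge T\,d^*(r)$ if $T=1$ or $M=1$.
\end{itemize}
\end{thm}

\begin{corol}\label{cor}
Suppose that $(m,n,M)$ is not exceptional. Then $d_T(r)=T d^*(r)$ whenever $\xi(r)\ge x^\circ$, or $T=1$, or $M=1$. In particular, for all $T$ and $r$,
\[
d_T(r)=\begin{cases}
T\,\dout(r), & M\ge m+n-1,\\
T\,M(n-r), & M\le m-n+1,\\
T\min\{m,M\}(1-r), & n=1,\\
T\min\{n-r,\;n(1-r/m)\}, & M=1.
\end{cases}
\]
Each of these four is attained by an encoder that does not know $T$.
\end{corol}

If $M<m$, then $\bar x\ge1$, $\xi(r)>r$, and $g$ is strictly decreasing on $[0,\bar x]$. So $d_T(r)<T\dout(r)$ for all $r<\bar x$.

\begin{remark}
For $M<m$, comparing values at integers gives
\begin{equation}\label{eq:transpose}
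g(m-M+s)=\phi_{M,n}(s)+ms,\qquad 0\le s\le q-m+M.
\end{equation}
Thus $d^*$ has up to three parts. At low rates it is $\phi_{M,n}(Mr/m)$, the outage exponent of a channel in which time slots and transmit antennas have exchanged roles. Next comes a line of slope $-M$, and then $\dout$. For example, if $m=n=4$ and $M=3$, then $d_1$ joins the points $(0,12)$, $(4/3,6)$, $(3,1)$ and $(4,0)$, and $d_T=Td_1$ for $r\ge4/3$.
\end{remark}

\begin{remark}
For $T=1$, the cases $M\ge m$ and $r\ge x^\circ$ are due to~\cite{Elia} and~\cite{ZT}. Codes with $M=1$ are also discussed in~\cite{ZT}, and we claim no novelty for $M=T=1$, $m\le n$.
\end{remark}

\section{Converse}\label{sec:conv}

If $M\ge m$ or $r\ge\bar x$, then $d^+(r)=\dout(r)$ and Theorem~\ref{thm:KD} applies. So assume $M<m$ and $r<\bar x$. The proof follows a list of mutually confusable message sequences through a sliding window of $T$ blocks.

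\begin{enumerate}
\item PIN: When a block enters the window, multiply its input on the right by a random matrix and keep the sequences that give the same result. Their differences are nearly singular.
\item TRADE: Take two sequences from the list and replace each such matrix, latest first, by a channel that annihilates their difference.
\item PIGEONHOLE: If those channels are too concentrated, many sequences share each of them. We then obtain a new list that is confusable under a more probable channel.
\item SLIDE: If the code is too reliable, the list must agree on the oldest message, and the window advances.
\item CONTRADICTION: The list grows at each step, but it cannot exceed the number of message sequences in the window.
\end{enumerate}

\subsection{Parameters}

Fix $r'\in(0,r)$ and put
\begin{gather*}
R=Mr',\quad x=\min\{\bar x,\xi(r')\},\quad s=(x-m+M)^+,\quad k=\lceil x\rceil,\quad j=\lceil s\rceil,\\
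u=M-j,\qquad f=R-ms,\qquad d=g(x)-R=d^+(r').
\end{gather*}
Then $f\ge0$, $R\le Mx$ and $j\le x$, and $g$ is nonincreasing on $[0,k]$. There are three cases.
\begin{itemize}
\item[(A)] $n\le m-M$. Here $x=n$ and $s=0$.
\item[(B)] $|m-n|<M$. Here $x=m-M+s$ and $k=m-u\le\bar x=\lfloor(m+n-M-1)/2\rfloor$. Hence $u\ge1$, $n\ge k+j+1$, and $g$ has slope at most $2i$ on $[k+i,k+i+1]$. Also $g(k)=Mn-j(n-k)$.
\item[(C)] $n\ge m+M$. Here $x=m-M+s$, and $g$ is decreasing on $[0,m]$.
\end{itemize}
We assume that for some $\epsilon>0$,
\begin{equation}\label{eq:assume}
P_e\le\rho^{-Td-3\epsilon}
\end{equation}
along an unbounded sequence of $\rho$, and derive a contradiction. Letting $r'\uparrow r$ then proves Theorem~\ref{thm:main}(a). We pass to subsequences freely.

Write $\pi_i(y)=\min\{1,(y-i+1)^+\}$ for $i\ge1$, so that $\sum_i\pi_i(y)=y$.

\subsection{An Exponent for Rare Events}

Each type of random variable below has a reference measure $\gamma$. It is the standard Gaussian law for channel matrices, the invariant law for subspaces, counting measure for message sequences, and the product measure for tuples. Let $\D(U|Z)$ be the infimum of all $\alpha$ with the following property:
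\[
\Pr[U\in B_Z]\to0\quad\text{for every family of sets with }\sup_z\gamma(B_z)\le\rho^{-\alpha}.
\]
The sets may depend on $\rho$. This is a spectral sup-divergence rate~\cite{Han}. For a message sequence $w$, the bound $\D(w|Z)<-\lambda$ implies that no list of size $\rho^\lambda$ computed from $Z$ is likely to contain $w$. An event is \emph{non-negligible} if its probability is bounded away from zero. The following rules are proved in Appendix~\ref{app:rules}.

\begin{lemma}\label{lem:rules}
\begin{itemize}
\item[(D1)] $\D(U|Z)\le\D(U|Z,Z')$. Equality holds if $U$ and $Z'$ are independent given $Z$ and one of them is finite-valued. If $Z'$ takes $O(\rho^c)$ values for each value of $Z$, then $\D(U|Z,Z')\le\D(U|Z)+c$.
\item[(D2)] $\D(U_1,U_2|Z)\le\D(U_1|Z)+\D(U_2|Z,U_1)$.
\item[(D3)] Let $U'$ be drawn from $U$ by a kernel that maps $\gamma$ to a measure at most $\rho^{c+o(1)}\gamma$. Then $\D(U',Q|Z)\le\D(U,Q|Z)+c$.
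\item[(D4)] Passing to a subsequence, or conditioning on a non-negligible event, does not increase $\D$. For each $\eta>0$ there are a subsequence and a non-negligible event, determined by $(Z,U_1)$, conditioned on which $\D(U_2|Z,U_1)$ is at most the original value of $\D(U_1,U_2|Z)-\D(U_1|Z)+\eta$.
\end{itemize}
\end{lemma}

\subsection{States}

A \emph{pin} is an $M\times j$ standard Gaussian matrix conditioned to have all singular values in $[1/2,2]$. This law is its reference measure. The $i$-th column of a pin $G$ is $G^{(i)}$.

Consider a window of blocks $[a,b]$, possibly empty, of length at most $T$. Each block $t$ in it is either \emph{pinned}, and carries a matrix $V_t=G_t$, or \emph{faded}, and carries a channel matrix $V_t=H_t$. Let $p$ be the number of pinned blocks, and write $V_{<c}=(V_a,\ldots,V_{c-1})$. A \emph{run} is a maximal interval of faded blocks.

Two message sequences $w=(w_0,\ldots,w_b)$ and $w'$ are \emph{confusable} if they agree before time $a$ and $\Delta_t=X_t(w)-X_t(w')$ satisfies
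\begin{align}
\|\Delta_tG_t^{(i)}\|&\le K\rho^{-\pi_i(s)/2}\quad(1\le i\le j) &&\text{for pinned }t,\label{eq:pin}\\
\|H_t\Delta_t\|&\le K\rho^{-1/2} &&\text{for faded }t.\notag
\end{align}
The constant $K$ may increase at each of the finitely many steps of the proof. We construct joint laws of $w$ and $V$ with two properties.
\begin{itemize}
\item[(S1)] The law of $w$ is at most $K$ times the uniform law, and $\|X_t(w)\|\le K$ for $t\in[a,b]$.
\item[(S2)] For pinned $t$, $\D(G_t|w,V_{<t})\le0$. For every run $[c,h]$ and every $c'\in[c,h]$,
\[
\D(V_{[c',h]}\,|\,w,V_{<c})\le(h-c'+1)d.
\]
\end{itemize}

\begin{defn}
A \emph{list state with reserve $\lambda$} is a law of $(w,\mathcal O)$ such that $\mathcal O$ determines $V$, (S1) and (S2) hold, any two values of $w$ that are possible given $\mathcal O$ are confusable, and
\[
\D(w|\mathcal O)<-pf-\lambda .
\]
A \emph{pair state with reserve $\lambda$} is a law of $(w,w',V)$, symmetric in $w$ and $w'$, such that $w$ and $w'$ are confusable, (S1) and (S2) hold, and
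\begin{equation}\label{eq:pair}
\D(w',V_{[c,b]}\,|\,w,V_{<c})<(b-c+1)d-pf-\lambda .
\end{equation}
Here $[c,b]$ is the final run, with $c=b+1$ if block $b$ is pinned.
\end{defn}

A list state gives a pair state with the same reserve: let $w'$ be a conditionally independent copy of $w$ given $\mathcal O$. Indeed $\D(w'|w,V)\le\D(w'|w,\mathcal O)=\D(w|\mathcal O)$ by (D1), and \eqref{eq:pair} follows from (D2) and (S2).

\subsection{Trading a Pin for a Fade}

The trade passes through an intermediate random label. Given row vectors $\ba_1,\ldots,\ba_k\in\C^m$ and $y\in[0,x]$, the \emph{label} $A_y$ records, for each $i\le\lceil y\rceil$, the dyadic cube of side $2^{-\lceil\pi_i(y)\log_2\sqrt\rho\,\rceil}$ that contains $\ba_i$. Its reference measure is its law for standard Gaussian rows. Put
\[
F(y)=Mx-R-u(x-y).
\]
Let $\mathcal G(\Delta)$ be the set of pins that satisfy \eqref{eq:pin} for the difference $\Delta$. The next two lemmas are proved in Appendices~\ref{app:label} and~\ref{app:fade}.

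\begin{lemma}\label{lem:label}
Let $\|\Delta\|\le2K$ and $\mathcal G(\Delta)\neq\emptyset$. There is a law for $\ba_1,\ldots,\ba_k$, depending only on $\Delta\Delta^\dagger$, with the following properties. The constants are uniform in $\Delta$.
\begin{itemize}
\item[(i)] $\|\ba_i\|=O(1)$ and $\|\ba_i\Delta\|=O(\rho^{-\pi_i(x)/2})$. The distance from $\ba_i$ to the span of the earlier rows is bounded away from zero.
\item[(ii)] For $j\le y\le x$, the density of $A_y$ with respect to $\gamma$ is at most a number $p_y(\Delta)$ satisfying
\[
p_y(\Delta)\,\gamma(\mathcal G(\Delta))=O(\rho^{F(y)+f}),\qquad p_j(\Delta)=O(\rho^{Mj}).
\]
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:fade}
Let $j\le y\le x\le z\le q$. A channel matrix $H$ can be generated from $A_y$ and independent randomness $\omega$ so that the following hold.
\begin{itemize}
\item[(i)] Given $A_y$ and $\omega$, some $O(\rho^{M(z-y)})$ unit balls cover $\sqrt\rho H\Delta$ for all $\Delta$ that can produce $A_y$. If $y=z$, then $\sqrt\rho\|H\Delta\|=O(1)$.
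\item[(ii)] The kernel from $A_y$ to $H$ satisfies (D3) with $c=\dout(z)$.
\item[(iii)] Suppose $\lfloor z\rfloor\ge\lceil y\rceil$, $\D(Q|Z)\le D_0$ and $\D(A_y,Q|Z)\le D_0+e$, where $e\ge0$. Then
\[
\D(H,Q|Z)\le D_0+\dout(z)+\frac{m-\lfloor z\rfloor}{m-\lceil y\rceil}\,e,
\]
where the fraction is read as $0$ if $z=m$.
\end{itemize}
\end{lemma}

The central step is the following.

\begin{lemma}\label{lem:trade}
Given a pair state with $p\ge1$ pinned blocks, there is a state with the same window and reserve and with $p-1$ pinned blocks. It is either a pair state with the same law of $(w,w')$, or a list state.
\end{lemma}

\begin{IEEEproof}
Let $c$ be the last pinned block. Put $\ell=b-c$, $Q=V_{[c+1,b]}$ and $Z=(w,V_{<c})$. By (S2), \eqref{eq:pair}, (D1) and (D2),
\begin{equation}\label{eq:start}
\D(Q|Z)\le\ell d,\qquad \D(w',G_c,Q|Z)<\ell d-pf-\lambda .
\end{equation}
Draw the rows of Lemma~\ref{lem:label} for $\Delta=\Delta_c$. This preserves the symmetry between $w$ and $w'$. We claim that for $j\le y\le x$,
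\begin{equation}\label{eq:joint}
\D(w',A_y,Q|Z)<\ell d-(p-1)f-\lambda+F(y).
\end{equation}
To see this, fix $Z$ and a set $B$ of triples $(w',A_y,Q)$. Let $B'$ consist of those $(w',G,Q)$ for which $\|\Delta\|\le2K$, $G\in\mathcal G(\Delta)$, and the label drawn for $\Delta$ leads into $B$ with probability at least $\rho^{-\eta}$. Lemma~\ref{lem:label}(ii) and Markov's inequality give $\gamma(B')=O(\rho^{F(y)+f+\eta})\gamma(B)$. Also $\Pr[B]\le\Pr[B']+\rho^{-\eta}$. As $\eta>0$ is arbitrary, \eqref{eq:joint} follows from \eqref{eq:start}.

Measure the concentration of the label by
\[
E(y)=\D(A_y,Q|Z)-\ell d .
\]
For $y<y'$ we have $E(y)\le E(y')\le E(y)+m(y'-y)$. The first inequality is (D3). The second holds because the rows are bounded, so replacing each cube by its ancestor multiplies the measure of a set by $O(\rho^{m(y'-y)})$. Thus $E$ is continuous. Moreover $E(j)\le Mj$, by (D2), \eqref{eq:start} and Lemma~\ref{lem:label}(ii).

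We shall choose $y,z$ and replace $G_c$ by the matrix $H_c$ of Lemma~\ref{lem:fade}, in such a way that
\begin{equation}\label{eq:budget}
\D(H_c,Q|Z)\le(\ell+1)d .
\end{equation}
This preserves (S2). Only the merged final run needs checking. Its suffixes that start after $c$ obey their bounds by (D1). The others do so by (D1), (D2), \eqref{eq:budget} and (S2) for the run preceding $c$.

\emph{Spread labels: $E(x)\le Mx-R$.} Take $y=z=x$, and note that $F(x)+\dout(x)=d$. Lemma~\ref{lem:fade}(ii) gives \eqref{eq:budget}. Applied to \eqref{eq:joint}, it also gives
\[
\D(w',H_c,Q|Z)<(\ell+1)d-(p-1)f-\lambda .
\]
By (D2) and (S2), this extends to \eqref{eq:pair} for the merged run. The pair remains confusable by Lemma~\ref{lem:fade}(i). We have obtained a pair state.

\emph{Concentrated labels: $E(x)>Mx-R$.} We find $y,z$ that satisfy both \eqref{eq:budget} and
\begin{equation}\label{eq:afford}
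E(y)\ge F(y)+M(z-y).
\end{equation}
Let $z_0=(E(x)+R)/M$, so that $z_0>x$.

\emph{Case 1: $z_0\le q$.} Take $y=x$ and $z=z_0$. Then \eqref{eq:afford} holds with equality, and $\dout(z)+E(x)=g(z)-R$. If $g(z)\le g(x)$, then Lemma~\ref{lem:fade}(ii) gives \eqref{eq:budget}. Otherwise we are in case (B), and $z=k+i+\theta$ with an integer $i\ge1$ and $0\le\theta<1$. The bounds on the slopes of $g$ give
\[
g(z)-g(x)\le g(z)-g(k)\le i(i-1+2\theta)\le i(i+\theta).
\]
Lemma~\ref{lem:fade}(iii) improves on (ii) by $E(x)\,i/u$. Since $E(x)\ge M(z-x)\ge u(i+\theta)$, this saving is at least $i(i+\theta)$. So \eqref{eq:budget} holds.

\emph{Case 2: $z_0>q=m$.} Take $y=x$ and $z=m$. Then \eqref{eq:afford} holds, and Lemma~\ref{lem:fade}(iii) gives $\D(H_c,Q|Z)\le\ell d$.

\emph{Case 3: $z_0>q=n$ and $n<m$.} We are in case (A) or (B), and $E(x)>Mn-R$. Also $E(j)\le Mj\le M(n-x)\le Mn-R$. By continuity there is $y\in[j,x]$ with
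\[
E(y)=Mn-R+j(x-y)=F(y)+M(n-y).
\]
Take $z=n$, so that \eqref{eq:afford} holds and $\dout(z)=0$. If $j=0$, then $g(x)=Mn$ and $E(y)=d$, so Lemma~\ref{lem:fade}(ii) suffices.

Otherwise we are in case (B). Put $k'=\lceil y\rceil$ and $\nu=k-k'$, so that $m-k'=u+\nu$ and $n-k'\ge j+1+\nu$. Then
\[
E(y)-d\le E(y)-(g(k)-R)=j(n-k)+j(x-y)\le j(n-k'+1).
\]
On the other hand, $R\le Mx$ gives
\[
E(y)\ge M(n-k)+j(k-y)\ge M(j+1)+j\nu=j(u+\nu)+M+j^2 .
\]
The saving in Lemma~\ref{lem:fade}(iii) is therefore
\[
E(y)\frac{n-k'}{u+\nu}\ge j(n-k')+\frac{(M+j^2)(j+1+\nu)}{u+\nu}\ge j(n-k')+j .
\]
This proves \eqref{eq:budget}.

It remains to build the list state. Apply (D4) with $U_1=(A_y,Q)$ and $U_2=w'$, with $\eta$ smaller than the slack in \eqref{eq:joint}. By \eqref{eq:afford}, on a non-negligible event determined by $(Z,A_y,Q)$,
\[
\D(w'|Z,A_y,Q)<-(p-1)f-\lambda-M(z-y).
\]
Condition on this event. Let $\mathcal O$ consist of $Z$, $A_y$, $Q$, $\omega$ and the index of the first ball in Lemma~\ref{lem:fade}(i) that contains $\sqrt\rho H_c\Delta_c$. By (D1), $\D(w'|\mathcal O)<-(p-1)f-\lambda$.

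Any two values of $w'$ that are possible given $\mathcal O$ are confusable. In block $c$ they share a ball, and in the other blocks both satisfy the required bounds relative to $w$. Before the conditioning, (S1) and (S2) held for $w'$ by symmetry, and they persist by (D4). Hence $(w',\mathcal O)$ is a list state.
\end{IEEEproof}

\subsection{The Contradiction}

\begin{lemma}\label{lem:error}
Under \eqref{eq:assume}, every pair state with a window of length $T$ and no pinned blocks has $\Pr[w_a\ne w'_a]\to0$.
\end{lemma}

\begin{IEEEproof}
Reveal $w_0,\ldots,w_{a-1}$ to the decoder of $w_a$. The earlier outputs then carry no further information. So the MAP rule based on these messages and the blocks $[a,b]$ errs with probability at most $P_e$. Let $P(w,H)$ be its error probability given $w$ and $H=H_{[a,b]}$. By Markov's inequality, the set $\{H:P(w,H)>\rho^{-\epsilon}\}$ has measure at most $\rho^{-Td-\epsilon}$ for all but a fraction $\rho^{-\epsilon}$ of the sequences $w$.

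By (S1), (S2) and symmetry, with probability tending to one both $P(w,H)$ and $P(w',H)$ are at most $\rho^{-\epsilon}$. But the two output laws are unit-variance Gaussians whose means are $O(1)$ apart. If $w_a\ne w'_a$, then $P(w,H)+P(w',H)$ is therefore bounded below by a positive constant.
\end{IEEEproof}

Start with the empty window $a=0$, $b=-1$. This is a list state with reserve $-1$. Suppose that we have a list state with reserve $\lambda$ and a window of length less than $T$. We advance $b$ by one as follows.

Append an independent uniform message $w_{b+1}$ and an independent pin $G_{b+1}$, and add the pin to $\mathcal O$. By (D1) and (D2), $\D(w|\mathcal O)$ decreases by at least $Mr$, and (S2) holds. Condition on $\|X_{b+1}\|\le K'$. For large $K'$ this event is non-negligible, by (S1) and the power constraint. Now add to $\mathcal O$ the vectors $\rho^{\pi_i(s)/2}X_{b+1}G_{b+1}^{(i)}$, $i\le j$, rounded to Gaussian integers. They take $O(\rho^{ms})$ values, and they enforce \eqref{eq:pin}. Since $Mr-ms=f+M(r-r')$, we obtain a list state with reserve $\lambda+M(r-r')$.

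Suppose that the new window has length $T$. Among all list states with this window and reserve, along any subsequence, take one with the fewest pinned blocks. Form its pair state and apply Lemma~\ref{lem:trade} repeatedly. By minimality a list state never results. So we reach a pair state with no pinned blocks and the same law of $(w,w')$. Lemma~\ref{lem:error} then gives $\Pr[w_a=w'_a]\to1$.

The two sequences were conditionally independent given $\mathcal O$. Hence, with probability tending to one, $w_a$ equals its most likely value given $\mathcal O$. Condition on this event and remove block $a$ from the window. Property (S2) persists by (D1), and $pf$ does not increase. We again have a list state with a window of length less than $T$.

After $N$ steps the reserve is $NM(r-r')-1$. However, $\mathcal O$ determines all messages before the window, so $\D(w|\mathcal O)\ge-TMr$. For large $N$ this is a contradiction, and Theorem~\ref{thm:main}(a) follows.

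\section{Coding Theorem}\label{sec:code}

\subsection{Sequential Tree Codes}

Identify $\C^{m\times M}$ with $\mathbb R^{2mM}$. Let the messages lie in $\{0,\ldots,J-1\}^{2mM}$, where $J=\lceil\rho^{r/(2m)}\rceil$. Draw square matrices $\Gamma_0,\Gamma_1,\ldots$ of order $2mM$ with i.i.d.\ entries uniform on $[0,1)$, and send
\[
X_t=\frac1{\sqrt{2m}}\Big(\sum_{i\le t}\Gamma_{t-i}w_i\bmod1\Big).
\]
This meets the power constraint and does not involve $T$. At each deadline the decoder finds the most likely sequence of all messages so far.

For a point $\tau$ of the torus, put
\[
\psi(\tau,H)=\sum_{\Delta}\exp\big(-\rho\|H\Delta\|^2/(8m)\big),
\]
where $\Delta$ ranges over the representatives of $\tau$ in $(-1,1)^{2mM}$. Consider a false path whose last $L$ messages differ from the true ones by $v=(v_0,\ldots,v_{L-1})$, with $v_0\ne0$, and whose earlier messages are correct. Put $\tau_t(v)=\sum_{i\le t}\Gamma_{t-i}v_i\bmod1$, and index these $L$ blocks from $0$. The pairwise error probability given the channels is at most $\prod_{t<L}\psi(\tau_t(v),H_t)$. An error at a deadline requires $L\ge T$. Hence
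\begin{equation}\label{eq:PL}
P_e\le\sum_{L\ge T}P_L,\qquad P_L=\E_H\min\Big\{1,\sum_v\prod_{t<L}\psi(\tau_t(v),H_t)\Big\}.
\end{equation}
The numbers $P_L$ depend on neither the time nor the transmitted messages.

There are at most $(C\rho^{Mr})^L$ sequences $v$. Since $v_0\ne0$, the points $\tau_t(v)$ are independent and uniform on the torus. Inserting a Gaussian weight in the integral over $\Delta$ gives $\E_\tau\psi(\tau,H)\le C\det(I+\rho H^\dagger H)^{-M}$. So for $0\le\varrho\le1$,
\[
\E_\Gamma P_L\le\zeta^L,\qquad \zeta=C\rho^{\varrho Mr}\,\E\det(I+\rho H^\dagger H)^{-\varrho M}.
\]
By \eqref{eq:ZT1}, $\zeta$ decays with exponent $\min_x[\dout(x)+\varrho M(x-r)]$. As $\dout$ is convex, the minimax theorem shows that the best $\varrho$ gives
\[
\min_x[\dout(x)+M(x-r)^+]=\drc(r).
\]
Choose $\Gamma$ with $\sum_{L\ge1}P_L(2\zeta)^{-L}\le1$, which is possible because the mean of this sum is at most one. Then for large $\rho$ we have $P_e\le2(2\zeta)^T$ for every $T$. This proves Theorem~\ref{thm:main}(b).

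Now let $M=1$. If $n\le m$, then $d^*=\drc$. If $n>m$, then $d^*(r)=n(1-r/m)$. In that case drop the minimum in \eqref{eq:PL}, average over $H$, and use the subadditivity of $t\mapsto t^{m/n}$:
\[
\E_\Gamma P_L^{m/n}\le\Big(C\rho^r\int_{(-1,1)^{2m}}(1+\rho\|\Delta\|^2)^{-m}\,d\Delta\Big)^L\le(C'\rho^{r-m}\log\rho)^L.
\]
Choosing $\Gamma$ as before gives $P_L\le(2C'\rho^{r-m}\log\rho)^{Ln/m}$ for all $L$. This proves Theorem~\ref{thm:main}(c) for $M=1$, again with one encoder for all $T$.

\subsection{Lattice Codes for Unit Delay}

For $T=1$ and $M\ge m$, we have $d^*=\dout$, which is attained in~\cite{Elia}. If $\xi(r)\ge x^\circ$, then $d^*(r)=\drc(r)$. So let $M<m$ and $\xi(r)<x^\circ$, and put $s=Mr/m$.

For every $m$, Elia \emph{et al.}~\cite{Elia} construct a lattice of rank $2m^2$ in $\C^{m\times m}$ whose nonzero elements have $|\det|\ge1$. Take $\lceil\rho^{Mr}\rceil$ lattice points of norm $O(\rho^{Mr/(2m^2)})$, scale them into the unit ball, and keep their first $M$ columns. The deleted columns are bounded. So by the Hadamard--Fischer inequality, every difference of distinct codewords satisfies $\det(\Delta^\dagger\Delta)\ge c\rho^{-s}$.

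Let $G$ be an $M\times n$ standard Gaussian matrix. Put $\Pi=I+\rho GG^\dagger/4$ and $\|\Delta\|_\Pi^2=\mathrm{tr}(\Delta\Pi\Delta^\dagger)$. The pairwise error probability is at most
\[
\det(I+\rho\Delta^\dagger\Delta/4)^{-n}=\E_G\,e^{-\rho\|\Delta G\|^2/4}\le C\,\E_G\,e^{-\|\Delta\|_\Pi^2}.
\]
By the AM--GM inequality, the codewords are $\delta$-separated in the norm $\|\cdot\|_\Pi$, where $\delta^2=c'(\rho^{-s}\det\Pi)^{1/M}$. Comparing the sum with an integral over disjoint balls of radius $\delta/2$ gives, for each codeword $X$,
\[
\sum_{X'\ne X}e^{-\|X-X'\|_\Pi^2}\le C\delta^{-2mM}e^{-\delta^2/2}.
\]
When $\det\Pi=\rho^{s'}$, this bound is $O(\rho^{m(s-s')})$, and it decays faster than any power of $\rho$ if $s'>s$. By \eqref{eq:ZT1} and \eqref{eq:transpose}, the diversity is at least
\[
\min_{0\le s'\le s}[\phi_{M,n}(s')+ms']-ms=g(\xi(r))-Mr=d^*(r),
\]
because $g$ decreases on $[0,x^\circ]$. This completes the proof of Theorem~\ref{thm:main}.

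\section{Conclusions}\label{sec:concl}

We have bounded the streaming-DMT for every coherence length and found it exactly in the cases of Corollary~\ref{cor}. When blocks are shorter than the number of transmit antennas, outage is not the limiting event at low rates.

The natural complete statement would be $d_T=Td^*$ for all parameters. We have not proved it, and two gaps remain. First, for exceptional triples the converse can exceed $Td^*$ by up to $T$. There $g$ has no flat segment, and the Loomis--Whitney saving appears only after a whole row has been added. Second, for $T\ge2$, $M\ge2$ and $\xi(r)<x^\circ$, we do not know whether $Td^*$ is achievable. This includes low rates with $m\le M<m+n-1$. A causal counterpart of the non-vanishing determinant property appears to be needed.

\appendices

\section{Proof of Lemma~\ref{lem:rules}}\label{app:rules}

(D1) A family indexed by $z$ is also a family indexed by $(z,z')$. For the equality, only finitely many distinct sets $B_{z,z'}$ occur for each $z$. Replace them all by the one that is most probable given $z$. For the last claim, replace them by their union.

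(D2) Suppose $\gamma(B)\le\rho^{-\alpha_1-\alpha_2}$. The values of $U_1$ whose section of $B$ has measure above $\rho^{-\alpha_2}$ form a set of measure at most $\rho^{-\alpha_1}$. Apply the definition to this set and to the remaining sections.

(D3) The pairs $(U,Q)$ from which the kernel leads into $B$ with probability at least $\rho^{-\eta}$ have measure at most $\rho^{c+\eta+o(1)}\gamma(B)$. Let $\eta\downarrow0$.

(D4) The first claim is immediate. For the second, there is a family $B_z$ of measure at most $\rho^{-\D(U_1|Z)+\eta}$ such that $\{U_1\in B_Z\}$ is non-negligible along a subsequence. If $\gamma(B'_{z,u_1})\le\rho^{-\alpha}$, then $\{u_1\in B_z,\ u_2\in B'_{z,u_1}\}$ has measure at most $\rho^{-\alpha-\D(U_1|Z)+\eta}$. Its probability tends to zero once $\alpha+\D(U_1|Z)-\eta>\D(U_1,U_2|Z)$.

\section{Proof of Lemma~\ref{lem:label}}\label{app:label}

Let $\sigma_1\le\cdots\le\sigma_M$ be the singular values of $\Delta$, and define $\beta_l\in[0,\infty]$ by $\rho^{-\beta_l}=\min\{1,\sigma_l^2\}$. Take $G\in\mathcal G(\Delta)$. The Courant--Fischer theorem, applied to the span of its first $l$ columns, gives
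\begin{equation}\label{eq:sing}
\sigma_l^2=O(\rho^{-\pi_l(s)}),\qquad l\le j.
\end{equation}
Draw independent Gaussian rows $\ba_i$ with densities proportional to
\[
\exp\big(-\|\ba\|^2-\rho^{\pi_i(x)}\|\ba\Delta\|^2\big).
\]
The covariance of $\ba_i$ has the eigenvalue $1$ repeated $m-M$ times, and the eigenvalues $(1+\rho^{\pi_i(x)}\sigma_l^2)^{-1}$. For $i=m-M+l\le k$ we have $\pi_i(x)=\pi_l(s)$. So by \eqref{eq:sing}, for every $i\le k$ at least $i$ of these eigenvalues are bounded below. Hence $\ba_i$ has variance bounded below in some direction orthogonal to the earlier rows. Also $\E\|\ba_i\|^2\le m$ and $\rho^{\pi_i(x)}\E\|\ba_i\Delta\|^2\le m$. With suitable constants, (i) therefore holds with probability at least $1/2$. Condition on this event, which at most doubles all densities.

Consider a cube of side $\asymp\rho^{-\pi/2}$ in a bounded region. Its reference measure is $\asymp\rho^{-m\pi}$. Its probability under a Gaussian law with covariance eigenvalues $\kappa_1,\ldots,\kappa_m$ is $O(\prod_l\min\{1,\rho^{-\pi}/\kappa_l\})$. Thus we may take
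\[
p_y(\Delta)=C\prod_{l\le M}\prod_i\rho^{\min\{\pi_i(y),\,(\pi_i(x)-\beta_l)^+\}},
\]
which is $O(\rho^{Mj})$ at $y=j$. Bounding the indicator of \eqref{eq:pin} by a Gaussian function gives
\[
\gamma(\mathcal G(\Delta))\le C\prod_{i\le j}\det(I+\rho^{\pi_i(s)}\Delta^\dagger\Delta)^{-1}\le C'\prod_{l\le M}\prod_i\rho^{-(\pi_i(s)-\beta_l)^+}.
\]
The product of the two bounds is $O(\prod_l\rho^{h(\beta_l)})$, where
\[
h(\beta)=\sum_i\min\{\pi_i(y),(\pi_i(x)-\beta)^+\}-\sum_i(\pi_i(s)-\beta)^+ .
\]

We bound $h$ in two ways. Since $y\ge j$, each term with $i\le j$ contributes at most $1-\pi_i(s)$, and each other term at most $\pi_i(y)$. So $h(\beta)\le y-s$, which we use for the $u$ indices $l>j$. If $j\ge1$, then $x=m-M+s$, and dropping $\pi_i(y)$ from the minimum gives $h(\beta)\le(m-M)(1-\beta)^+$. We use this, with \eqref{eq:sing}, for $l\le j$. The total exponent is at most
\[
u(y-s)+(m-M)(j-s)=Mx-ms-u(x-y)=F(y)+f .
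\]
The first equality holds both when $x=m-M+s$ and in case (A), where $s=j=0$.

\section{Proof of Lemma~\ref{lem:fade}}\label{app:fade}

Draw an $m\times m$ standard Gaussian matrix, conditioned on its first $\lceil y\rceil$ rows lying in the cubes of $A_y$. Let $\Theta$ be the unitary matrix obtained from its rows by the Gram--Schmidt process. Independently draw three more matrices:
\begin{itemize}
\item a Haar unitary $\Psi$ of order $n$;
\item a unitary $\Omega$ of order $m$ that is Haar on the first $\lfloor z\rfloor$ coordinates and fixes the rest;
\item the $n\times m$ matrix $\Sigma$ of decreasing singular values of a standard Gaussian matrix, conditioned on $\sigma_i^2\le\rho^{\pi_i(z)-1}$ for all $i\le q$.
\end{itemize}
Set $H=\Psi\Sigma\Omega\Theta$.

(i) For $i\le\lceil y\rceil$, the $i$-th Gaussian row is within $O(\rho^{-\pi_i(y)/2})=o(1)$ of $\ba_i$. By Lemma~\ref{lem:label}(i), the $i$-th row of $\Theta$ is then a combination of the first $i$ Gaussian rows with bounded coefficients. Hence the $i$-th row of $\Theta\Delta$ has norm $O(\rho^{-\pi_i(y)/2})$. For $i>\lceil y\rceil$ this bound is trivial.

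Let $\Lambda=\mathrm{diag}(\rho^{\pi_i(z)/2})$, which commutes with $\Omega$. Then $\sqrt\rho H\Delta$ is the image of $\Lambda\Theta\Delta$ under a contraction that does not depend on $\Delta$. The $i$-th row of $\Lambda\Theta\Delta$ lies in a ball of radius $O(\rho^{(\pi_i(z)-\pi_i(y))/2})$ in $\C^M$. Multiplying the covering numbers of these balls proves (i).

(ii) If $A_y$ has its reference law, then $\Theta$ is Haar. So $H$ is standard Gaussian, conditioned on the stated event. By \eqref{eq:ZT2}, that event has probability $\doteq\rho^{-\dout(z)}$.

(iii) We first prove a projection bound. Let $S\subseteq\C^m$ be a uniform subspace of dimension $v\ge2$, and let $S'$ be a uniform hyperplane of $S$. For every $c>0$ there is a constant $C$ such that, for all sets $B$,
\begin{equation}\label{eq:LW}
\gamma\{S:\Pr[S'\in B\,|\,S]\ge c\}\le C\,\gamma(B)^{v/(v-1)}.
\end{equation}
Realize $S$ as the span of $v$ independent standard Gaussian vectors, and let $S_i$ be the span of all but the $i$-th. The Loomis--Whitney inequality for product measures~\cite{LW,Finner} states that if each event $\mathcal E_i$ does not depend on the $i$-th of $v$ independent variables, then $\Pr[\bigcap_i\mathcal E_i]\le\prod_i\Pr[\mathcal E_i]^{1/(v-1)}$. Hence
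\[
\Pr[S_1,\ldots,S_v\in B]\le\gamma(B)^{v/(v-1)}.
\]
Given $S$, the $v$ vectors have an almost everywhere positive density on $S^v$, and every $v$-tuple of hyperplanes in general position arises from a basis. So the law of $v$ independent uniform hyperplanes of $S$ is absolutely continuous with respect to the conditional law of $(S_1,\ldots,S_v)$. Thus $\Pr[S'\in B|S]\ge c$ implies $\Pr[S_1,\ldots,S_v\in B|S]\ge c'$ for some $c'>0$. By unitary invariance $c'$ does not depend on $S$. This proves \eqref{eq:LW} with $C=1/c'$.

Next let $S$ have any joint law with $(Q,Z)$, and let $S'$ be an independently chosen uniform hyperplane of $S$. Suppose that $\D(Q|Z)\le D_0$ and $\D(S,Q|Z)\le D_0+e$. We claim that
\begin{equation}\label{eq:step}
\D(S',Q|Z)\le D_0+e',\qquad e'=\frac{v-1}{v}\,e .
\end{equation}
For $v=1$ this is trivial. For $v\ge2$, fix $Z$ and a set $B$ of pairs $(S',Q)$ with $\gamma(B)\le\rho^{-D_0-e'-\eta}$. The values of $Q$ whose section $B_Q$ has measure above $\rho^{-e'}$ form a set of measure at most $\rho^{-D_0-\eta}$, so their probability tends to zero. For the other values, \eqref{eq:LW} shows that the pairs $(S,Q)$ with $\Pr[S'\in B_Q|S]\ge c$ have measure at most
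\[
C\rho^{-e'/(v-1)}\gamma(B)\le C\rho^{-D_0-e-\eta}.
\]
Their probability also tends to zero. Thus $\limsup\Pr[(S',Q)\in B]\le c$ for every $c>0$, which proves \eqref{eq:step}.

Finally, let $S^{(i)}$ be the orthogonal complement of the first $i$ rows of $\Theta$. By (D3), $\D(S^{(\lceil y\rceil)},Q|Z)\le D_0+e$. For $i\ge\lceil y\rceil$, the next Gaussian row is unconditioned, so $S^{(i+1)}$ is a uniform hyperplane of $S^{(i)}$. Iterating \eqref{eq:step} up to $S^{(\lfloor z\rfloor)}$ multiplies $e$ by $(m-\lfloor z\rfloor)/(m-\lceil y\rceil)$. Because of $\Omega$, the matrix $H$ is obtained from $S^{(\lfloor z\rfloor)}$ by a kernel that involves nothing else. As in (ii), this kernel satisfies (D3) with $c=\dout(z)$. This proves (iii).

\end{document}
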